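\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bn}{\hat{\mathbf{n}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Dot}{\!\cdot\!}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\begin{document}

\title{\large\bf Two-Plasmon Energy Loss into Kaluza-Klein Gravitons\\
with the Complete In-Medium Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dicus, Repko and Teplitz computed the energy that a plasma loses into
Kaluza-Klein gravitons through two-plasmon processes. They used the vacuum
vertex, which is not conserved in a medium, and left the electron-loop
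diagrams unevaluated. We evaluate these diagrams, in the same collisionless
approximation that defines the plasmons, and add a diagram of the same order in
which the plasmons fuse into a virtual photon. The resulting amplitude is gauge
invariant and conserved, and for degenerate electrons it is an elementary
function. Three results follow analytically. When the plasma frequency $\om_P$
is large compared with the temperature $T$, the medium multiplies the
coalescence rates by $(2-v_F^2/5)^2$, where $v_F$ is the Fermi velocity. In the
same limit the two-plasmon loss is dominated by the decay of a transverse into
a longitudinal plasmon. It falls as $e^{-\om_P/T}$, whereas the published
tables fall as $e^{-2\om_P/T}$, and we find its coefficient for every $v_F$.
Finally, for electron velocities $v\ll\om_P/T\ll1$, spacelike longitudinal
plasmons make the mixed channels $5.07$ times larger than the zero-density rate
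in the case of two extra dimensions.
\end{abstract}

\section{Introduction}

Dicus, Repko and Teplitz \cite{drt} studied the emission from a stellar plasma
of the Kaluza-Klein gravitons $\G$ of theories with $n$ large extra dimensions
\cite{add}. Going beyond the zero-density treatment of Barger {\em et al.}
\cite{betal}, they replaced the photons in $\gamma\gamma\to\G$ by transverse
and longitudinal plasmons, $\gamma_T$ and $\gamma_L$. They tabulated the three
coalescence channels and the decay $\gamma_T\to\gamma_L\G$. Their amplitude was
the vacuum vertex \cite{grw}. They observed that it is not conserved for
plasmons, identified the electron-loop diagrams which restore conservation, and
left these unevaluated in the expectation that they would change little.

To our knowledge the calculation has not been completed since. Das {\em et al.}
\cite{das} modelled the plasmon as a Proca field. Melkumova \cite{mel},
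extending Ref.\,\cite{ggm}, used kinetic theory for the electrostatic
fluctuations of a nonrelativistic Maxwellian plasma, including the coalescence
of two Langmuir waves. Brodin {\em et al.} \cite{brodin} obtained from the
Vlasov equation the coupling of an electromagnetic and an electrostatic wave to
a massless gravitational wave. Most recently, Hardy, Sokolov and Stubbs
\cite{hss} computed the in-medium mixing of a single plasmon with $\G$ and the
resonant emission that it causes.

Our aim is to obtain the whole two-plasmon amplitude, for all five graviton
polarizations and for electrons of any velocity, and to see what it does to the
rates. The matter terms turn out to be as large as the vacuum vertex whenever
the plasmon energies are of order $\om_P$. For coalescence they nearly double
the amplitude, and for the decay they cancel most of it.

One difficulty is that conservation does not identify all the diagrams needed.
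Two plasmons also drive a field at the sum of their four-momenta, and this
field mixes with the graviton. The corresponding term is separately conserved,
and it vanishes for helicity $\pm2$, so it appears neither in Ref.\,\cite{drt}
nor in Ref.\,\cite{brodin}. For helicities $0$ and $\pm1$ it is of the same
order as the loops. The amplitude is derived in Section 2. In Section 3 we
evaluate the rates for a nonrelativistic plasma and for a dense one. Section 4
collects the results and their limitations.

\section{Formalism}

We work in the rest frame of an isotropic, neutral, collisionless plasma, with
$e^2=4\pi\alpha$ for electrons. The symbol $\int_p$ means
$\int d^3p/(2\pi)^3$ summed over spins and species. Each species has its own
charge $e$, energy $E$, velocity $\bv=\bp/E$ and equilibrium distribution
$f(E)$, and we put $W=-df/dE$. The ions are taken to be infinitely heavy. In the
gauge $A^0=0$ the polarization tensor is
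\begin{equation}\label{pi}
\Pi^{il}=\int_p e^2W\,\frac{\om\,v^iv^l}{\om-\bk\Dot\bv}
=\Pi_T\,(\delta^{il}-\hat k^i\hat k^l)+\Pi_L\,\hat k^i\hat k^l\,.
\end{equation}
The plasmons satisfy $\om^2=k^2+\Pi_T$ and $\om^2=\Pi_L$, where $k=|\bk|$, and
their residues are $Z_a=(1-\pa\Pi_a/\pa\om^2)^{-1}$. These are the dispersion
relations of Refs.\,\cite{drt,bs}, although $\Pi_L$ is normalized differently
here. The plasma frequency and the typical velocity are
\begin{equation}\label{wp}
\om_P^2=\frac13\int_pe^2W\bv^2\,,\qquad
v_*^2\om_P^2=\frac13\int_pe^2W\bv^4\,.
\end{equation}
For degenerate electrons $v_*=v_F$, $\om_P^2=e^2n_e/E_F$, and
$\int_pe^2W(\cdots)=3\om_P^2v_F^{-2}\langle\cdots\rangle$, where the brackets
denote an average over the direction $\bn$ of $\bv$.

We do not cut the longitudinal branch off at the light cone, as was done in
Ref.\,\cite{drt}. That cut is appropriate for plasmon decay into neutrinos. In a
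two-plasmon process only the total four-momentum has to be timelike, and a
spacelike plasmon remains undamped as long as its phase velocity exceeds the
electron velocities.

Consider two plasmons $\mathbf A_j=\ba_je^{-i\om_jt+i\bk_j\cdot\mathbf x}$,
$j=1,2$, with real unit vectors $\ba_j$. An outgoing plasmon is described by
reversing $(\om_j,\bk_j)$. The graviton has $\om=\om_1+\om_2$,
$\bq=\bk_1+\bk_2$ and $m^2=\om^2-q^2$. We abbreviate
\begin{gather}
\Om_j=\om_j-\bk_j\Dot\bv\,,\qquad \Om=\om-\bq\Dot\bv\,,\qquad
u_j=\ba_j\Dot\bv\,,\qquad \bY_j=\Om_j\ba_j+u_j\bk_j\,,\nonumber\\
\bb_j=\bk_j\times\ba_j\,,\qquad H^{il}=a_1^ia_2^l+a_2^ia_1^l\,,\qquad
d=\ba_1\Dot\ba_2\,.
\end{gather}
The graviton couples to the total energy-momentum tensor. The amplitude is
therefore $\sqrt{8\pi G_N}\,\varepsilon^*_{\mu\nu}t^{\mu\nu}$, where
$\varepsilon_{\mu\nu}$ has unit norm and $t^{\mu\nu}$ is the part of the
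expectation value of that tensor which is bilinear in the two waves.

The loop diagrams of Ref.\,\cite{drt} sum to the electron contribution to
$t^{\mu\nu}$ in the given fields $\mathbf A_1$ and $\mathbf A_2$. We use the
following standard result \cite{kinetic}. If the medium part of the loops is
expanded in the ratio of external momenta to the loop momentum, its leading term
is the corresponding moment of a distribution $F$ which obeys the Vlasov
equation,
\begin{equation}\label{vlasov}
\pa_tF+\bv\Dot\nabla F+e(\mathbf E+\bv\times\mathbf B)\Dot\pa_{\bp}F=0\,.
\end{equation}
For an unpolarized plasma the corrections are of second order in that ratio.
The same approximation gives Eq.\,(\ref{pi}), so it is already made in
Ref.\,\cite{drt}. In a weakly coupled plasma it fails only for photons with
$\om_j\gg\om_P$, for which the matter terms are themselves small corrections.

For wave $j$ we have $\mathbf E+\bv\times\mathbf B=i\bY_j$ and
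$\bY_j\Dot\bv=\om_ju_j$. The first and second order solutions of
Eq.\,(\ref{vlasov}) are then
\begin{equation}\label{F12}
F_j=-eW\frac{\om_ju_j}{\Om_j}\,,\qquad
F_{12}=\frac e\Om\left(\bY_1\Dot\pa_{\bp}F_2+\bY_2\Dot\pa_{\bp}F_1\right)
-eW\frac{\om\,\ba_3\Dot\bv}{\Om}\,,
\end{equation}
where $\ba_3$ is the vector potential induced at $(\om,\bq)$. Since
$\pa v^i/\pa p^l$ is symmetric, $\pa_{\bp}\Dot\bY_j=0$. After an integration by
parts, the first term of $F_{12}$ contributes to the moment of any function
$O(\bp)$ the amount
\begin{equation}\label{N}
N[O]=\int_pe^2W\,\frac{\om_2u_2}{\Om_2}\,
\bY_1\Dot\pa_{\bp}\!\left(\frac O\Om\right)+(1\leftrightarrow2)\,.
\end{equation}
We need this for the stress, $O=p^iv^l$, and for the current, $O=ev^i$. The
derivatives follow from $\bY_j\Dot\pa_{\bp}\bv=(\bY_j-\om_ju_j\bv)/E$. With
$R_j=\bq\Dot\bY_j-\om\om_ju_j$, the complete amplitude is
\begin{align}
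t^{il}&=t^{il}_{\rm M}+t^{il}_{\rm loop}+t^{il}_{\rm ind}\,,\label{t}\\
t^{il}_{\rm M}&=\om_1\om_2H^{il}+b_1^ib_2^l+b_2^ib_1^l
-\delta^{il}(\om_1\om_2d+\bb_1\Dot\bb_2)\,,\label{tM}\\
t^{il}_{\rm loop}&=\int_pe^2W\,\frac{\om_2u_2}{\Om_2}
\left[\frac{Y_1^iv^l+v^iY_1^l}{\Om}+\frac{R_1v^iv^l}{\Om^2}\right]
+(1\leftrightarrow2)\,,\label{tloop}\\
t^{il}_{\rm ind}&=-\int_peW\,p^iv^l\,\frac{\om\,\ba_3\Dot\bv}{\Om}\,.
\label{tind}
\end{align}
Here $t_{\rm M}$ is the Maxwell stress, which is the vertex kept in
Ref.\,\cite{drt}. The total current at $(\om,\bq)$ is $\mathbf J-\Pi\ba_3$, so
Maxwell's equations give
\begin{gather}
\ba_3=\frac{\mathbf J-\hat\bq(\hat\bq\Dot\mathbf J)}{\Pi_T(\om,q)-m^2}
+\frac{\hat\bq(\hat\bq\Dot\mathbf J)}{\Pi_L(\om,q)-\om^2}\,,\label{a3}\\
\mathbf J=\int_p\frac{e^3W}{E}\,\frac{\om_2u_2}{\Om_2}
\left[\frac{\bY_1}{\Om}+\frac{R_1\bv}{\Om^2}\right]+(1\leftrightarrow2)\,.
\label{J}
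\end{gather}
The term $t_{\rm ind}$ contains two loops joined by a photon propagator. The
propagator is of order $1/\om_P^2$ and compensates one of them. The ions drop out
of Eqs.\,(\ref{tloop})--(\ref{J}) as their mass goes to infinity.

The amplitude is gauge invariant, because only field strengths enter
Eq.\,(\ref{vlasov}). To see that it is conserved, multiply Eq.\,(\ref{vlasov}) by
$p^\nu$ and integrate. This gives
$\pa_\mu T_{\rm matter}^{\mu\nu}=F^{\nu\lambda}j_\lambda$, with $j_\lambda$ the
total current, while Maxwell's equations give the opposite divergence for the
field. At bilinear order the matter side is
$F_1^{\nu\lambda}j_{2\lambda}+F_2^{\nu\lambda}j_{1\lambda}
+F_3^{\nu\lambda}j_{0\lambda}$. The first two terms cancel the divergence of
$t_{\rm M}$, since each plasmon solves Maxwell's equations. The third vanishes
because the equilibrium plasma is neutral. Thus $t_{\rm M}+t_{\rm loop}$ and
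$t_{\rm ind}$ are conserved separately.

For degenerate electrons every integral above is elementary. The integrands are
polynomials in $\bv$ divided by at most $\Om_j\Om^2$. The components of $\bv$ in
the plane of $\bk_j$ and $\bq$ are linear in $\Om_j$ and $\Om$. Odd powers of the
normal component average to zero, and even powers are eliminated by
$\bv^2=v_F^2$. Only the averages $\langle\Om_j^a\Om^b\rangle$ with $a\geq-1$ and
$b\geq-2$ remain. If either exponent is nonnegative, an azimuthal average leaves
the integral of a rational function of one cosine. The two other cases are the
following Feynman-parameter integral, familiar from hard thermal loops
\cite{ft}, and its derivative with respect to $\om$:
\begin{equation}\label{master}
\left\langle\frac1{\Om_j\Om}\right\rangle
=\frac1\Delta\,{\rm artanh}\,\frac{\Delta}{D}\,,\qquad
\begin{aligned}
D&=\om_j\om-v_F^2\,\bk_j\Dot\bq\,,\\
\Delta^2&=D^2-(\om_j^2-v_F^2k_j^2)(\om^2-v_F^2q^2)\,.
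\end{aligned}
\end{equation}
For electrons that are not degenerate, one integral over $|\bp|$ is left.

Conservation allows us to work with spatial components alone, as in
Ref.\,\cite{mel}. Take $\bq$ along $z$, and put $\bm\beta=\bq/\om$ and
$\sigma=1-\beta^2=m^2/\om^2$. The graviton polarization tensors are built from
$\hat{\mathbf x}$, $\hat{\mathbf y}$ and $(q,\om\hat{\mathbf z})/m$. Subtracting a
multiple of the graviton momentum turns the last of these into
$(0,\sqrt\sigma\,\hat{\mathbf z})$. The sum of $|\varepsilon^*_{\mu\nu}t^{\mu\nu}|^2$
over the five states is therefore
\begin{align}
\Sigma&=\tfrac12(t_{xx}-t_{yy})^2+2t_{xy}^2+2\sigma(t_{xz}^2+t_{yz}^2)
+\tfrac16(2\sigma t_{zz}-t_{xx}-t_{yy})^2\nonumber\\
&={\rm tr}(PtPt)-\tfrac13({\rm tr}\,Pt)^2\,,\qquad
P^{il}=\delta^{il}-\beta^i\beta^l\,.\label{Sigma}
\end{align}
As in Ref.\,\cite{drt}, we count only the spin-2 modes.

We write the sum over the tower as $\sum8\pi G_N\to C_n\int dm^2\,m^{n-2}$. With
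the string scale defined as in Ref.\,\cite{drt}, $C_n=2\pi/M_S^{n+2}$. The energy
lost per unit volume and time in a given channel is
\begin{equation}\label{Q}
\Q=2\pi C_nS\sum_{\rm pol}\int_{\om>q}
\frac{d^3k_1\,d^3k_2}{(2\pi)^6\,4|\om_1\om_2|}\,Z_1Z_2N_1N_2\,\om\,m^{n-2}\,\Sigma\,.
\end{equation}
Here $S=1/2$ for two plasmons of the same branch and $S=1$ otherwise. The factor
$N_j$ is the Bose function $f_B(|\om_j|)$ for an incoming plasmon and $1+f_B$ for
an outgoing one. Since the group velocities are below one and
$\om_L(k)\leq\om_T(k)$, the only open decay is $\gamma_T\to\gamma_L\G$. In vacuum
$\sum_{\rm pol}\Sigma=2m^4$, and Eq.\,(\ref{Q}) gives the known rate \cite{betal}
\begin{equation}\label{Q0}
\Q_0=\frac{2^{n+1}C_n}{\pi^3(n+4)}\,
\Gamma(\tfrac n2+3)\,\Gamma(\tfrac n2+4)\,\zeta(\tfrac n2+3)\,\zeta(\tfrac n2+4)\,T^{n+7}.
\end{equation}
For $n=2$, $M_S=1$\,TeV and $T=1$\,GeV this is $10^{52.14}$\,erg/cm$^3$s. The
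entry in Ref.\,\cite{drt} is $10^{52.12}$, so the normalizations agree.

Eq.\,(\ref{a3}) has a pole when $(\om,\bq)$ lies on a plasmon branch. There the
two plasmons fuse into a real third one, which later converts into a graviton.
If the pole is given a small width, its square splits into a delta function and
a finite part. The delta function belongs to the one-plasmon rate of
Ref.\,\cite{hss}, so only the finite part is to be kept in Eq.\,(\ref{Q}). The
connection with that work also provides a check. Let $\ba_3=\hat{\mathbf x}$ be a
real transverse plasmon in a degenerate gas. Using
$v_z/\Om=(\om/\Om-1)/q$ and $\Pi_T=m^2$ in Eq.\,(\ref{tind}), we find
$t_{xz}=en_e(\om/q)(1-m^2/\om_P^2)$. Multiplication by $\sqrt{16\pi G_N\sigma}$
reproduces the mixing amplitude in Eq.\,(8) of Ref.\,\cite{hss}.

\section{Calculations}

We begin with the nonrelativistic limit, $v_*\to0$ at fixed $\om_P$, $T$ and
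momenta. Then $\om_T^2=k^2+\om_P^2$, $\om_L=\om_P$ and $Z_a=1$. In
Eq.\,(\ref{tloop}) we may put $\bY_j=\om_j\ba_j$, $\Om_j=\om_j$ and $\Om=\om$, and
drop the $R_j$ terms, which gives $t_{\rm loop}=\om_P^2H$. The corrections are
even in $\bv$ and so are of order $v_*^2$. The term $t_{\rm ind}$ is also of order
$v_*^2$, because the part of Eq.\,(\ref{tind}) cubic in $\bv$ averages to zero.
Hence
\begin{equation}\label{cold}
t^{il}=(\om_P^2+\om_1\om_2)H^{il}+b_1^ib_2^l+b_2^ib_1^l
-\delta^{il}(\om_1\om_2d+\bb_1\Dot\bb_2)\,.
\end{equation}
Even for two transverse plasmons this is not the Proca stress, which has an
additional term $-\om_P^2d\,\delta^{il}$.

If plasmon 1 is transverse and plasmon 2 longitudinal, then $\bb_2=0$ and
$\om_2=\pm\om_P$ for coalescence and decay respectively. Eq.\,(\ref{cold}) becomes
\begin{equation}\label{mixed}
t^{il}=\om_2\om\,(H^{il}-\xi d\,\delta^{il})\,,\qquad\xi=\om_1/\om\,.
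\end{equation}
Its helicity-two part agrees with the cold-plasma coupling of
Ref.\,\cite{brodin}. With $y_j=\bm\beta\Dot\ba_j$ and
$P^2=1-(2-\beta^2)\bm\beta\bm\beta$, Eq.\,(\ref{Sigma}) applied to
$H-\xi d\,\delta$ gives
\begin{equation}\label{SigmaH}
2(1-y_1^2)(1-y_2^2)+\tfrac23(d-y_1y_2)^2
+\tfrac43\xi d\left[(3-2\beta^2)y_1y_2-\beta^2d\right]+\tfrac23\xi^2\beta^4d^2\,.
\end{equation}
Let $r=k_1/\om$, $\ell=k_2/\om$ and $y=y_2$, and let $s$ be the sine of the angle
between $\bk_1$ and $\bk_2$. Then $\xi=(1+r^2)/2$, $y_1=\ell d$ and
$\sum_{\rm pol}d^2=s^2$. The sum of Eq.\,(\ref{SigmaH}) over the two transverse
polarizations is
\begin{equation}\label{Sighat}
\hat\Sigma=2(2-\ell^2s^2)(1-y^2)+\tfrac23s^2\left\{(1-\ell y)^2
+2\xi\left[(3-2\beta^2)\ell y-\beta^2\right]+\xi^2\beta^4\right\}.
\end{equation}
Since $d^3k_2=\om^3d^3\beta$, the rates $\Q_+$ for $\gamma_T\gamma_L\to\G$ and
$\Q_-$ for $\gamma_T\to\gamma_L\G$ are, for any $T/\om_P$,
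\begin{gather}
\Q_\pm=\frac{C_n\om_PN_\pm}{32\pi^4}\int_{\om_P}^\infty d\om_1\,k_1f_B(\om_1)\,
(\om_1\pm\om_P)^{n+4}\,J_n(r_\pm)\,,\label{Qpm}\\
J_n(r)=\int_{\beta<1}d^3\beta\,\sigma^{n/2-1}\hat\Sigma\,,\qquad
r_\pm^2=\frac{\om_1\mp\om_P}{\om_1\pm\om_P}\,,\nonumber
\end{gather}
with $N_+=f_B(\om_P)$ and $N_-=1+N_+$.

These rates do not vanish for $\om_P\ll T$, because $\om_PN_\pm\to T$. In this
limit $r=\xi=1$. Write the cosine of the angle between $\bk_1$ and $\bk_2$ as
$-\sqrt w$, and put $\ell=2z\sqrt w$. The allowed region is $0<w,z<1$, and
\begin{gather*}
d^3\beta=8\pi wz^2\,dw\,dz\,,\qquad\sigma=4wz(1-z)\,,\qquad s^2=1-w\,,\\
1-y^2=s^2+\sigma\,,\qquad\ell y=\tfrac12(\ell^2-\sigma)\,.
\end{gather*}
Substitution in Eq.\,(\ref{Sighat}) gives
\begin{align}
\hat\Sigma={}&4(1-w)+16wz(1-z)-8w(1-w)^2z^2\nonumber\\
&+\tfrac83w^2(1-w)\left[z^4-6z^3(1-z)-3z^2(1-z)^2\right].
\end{align}
The weight is proportional to $w^{n/2}z^{n/2+1}(1-z)^{n/2-1}$, and its total is
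$2\pi B(\frac32,\frac n2)$, where $B$ is Euler's beta function. The averages of
the four terms are
\[
\frac8{n+4}\,,\qquad\frac{4n}{n+3}\,,\qquad-\frac{16}{(n+3)(n+8)}\,,\qquad
\frac{4(20-9n-2n^2)}{3(n+3)(n+5)(n+8)}\,.
\]
Adding them and doing the $\om_1$ integral, we obtain
\begin{align}
\Q_++\Q_-={}&\frac{C_n}{8\pi^3}\,B(\tfrac32,\tfrac n2)\,\Gamma(n+6)\,\zeta(n+6)\,T^{n+7}
\nonumber\\
&\times\left[\frac8{n+4}+\frac{4n}{n+3}-\frac{4(2n+5)}{3(n+3)(n+5)}\right].
\label{Qmixed}
\end{align}
This has the same form as $\Q_0$ and is independent of the density. For $n=2$,
\begin{equation}\label{ratio}
\frac{\Q_++\Q_-}{\Q_0}=\frac{17\,\zeta(8)}{3\,\zeta(4)\zeta(5)}=5.07\,.
\end{equation}
The values for $n=3$ and $4$ are in Table \ref{tab}.

The longitudinal plasmons in Eq.\,(\ref{Qmixed}) have $k_2$ of order several $T$.
They are spacelike, so the cut of Ref.\,\cite{drt} removes them. The result
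requires $k_2v_*\ll\om_P$, that is, $v_*T\ll\om_P\ll T$. When $v_*T$ approaches
$\om_P$, as it does in the Sun, the process merges with Primakoff conversion on
screened charges. Raffelt explained this connection for axions \cite{raffelt}.
Eq.\,(\ref{Qmixed}) should therefore not be added to a Primakoff rate which
already includes the electron fluctuations.

Two longitudinal plasmons need separate treatment, since $\bk_1\simeq-\bk_2$ can
be as large as $\om_P/v_*$. This region dominates if $v_*\ll1$ and
$T\gg v_*^2\om_P$. For longitudinal waves $\bY_j=\om_j\ba_j$ exactly, and
$\Om\simeq\om$ because $q<\om$. The $R_j$ terms and $t_{\rm ind}$ are suppressed by
at least one power of $v_*$. The remaining integral in Eq.\,(\ref{tloop}) is
$\Pi\ba_2=\om_2^2\ba_2$. Hence $t_{\rm loop}=\om_1\om_2H$ and
$t=2\om_L^2(H-\frac12d\,\delta)$ for all such momenta. We use
Eq.\,(\ref{SigmaH}) with $\xi=\frac12$ and $\ba_2=-\ba_1$, and average with
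$\langle y_1^2\rangle=\beta^2/3$ and $\langle y_1^4\rangle=\beta^4/5$, to find
\begin{gather}
\Q_{LL}=\frac{2^{n-1}}{\pi}\,C_nK_n\int\frac{d^3k}{(2\pi)^3}\,
Z_L^2\,f_B(\om_L)^2\,\om_L^{n+4}\,,\label{QLL}\\
K_n=\int_0^1d\beta\,\beta^2\sigma^{n/2-1}
\left(\tfrac{32}3-\tfrac{64}9\beta^2+\tfrac{46}{45}\beta^4\right).\nonumber
\end{gather}
For degenerate electrons $\om_L$ and $Z_L$ depend on $k$ only through
$kv_F/\om_P$, so this rate grows as $v_F^{-3}$ at fixed $\om_P$ and $T$. The
Maxwellian case, in which Landau damping ends the branch, is the one considered
in Ref.\,\cite{mel}.

We turn next to the dense limit, $T\ll\om_P$. In a weakly coupled plasma the
electrons are then degenerate, and we allow any $v_F$. Expansion of
Eq.\,(\ref{pi}) gives $\om_a=\om_P+k^2/2M_a$, with
\begin{equation}
M_T=\frac{\om_P}{1+v_F^2/5}\,,\qquad M_L=\frac{5\om_P}{3v_F^2}\,.
\end{equation}
The plasmon number densities are
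\begin{equation}
n_T=2\left(\frac{M_TT}{2\pi}\right)^{3/2}e^{-\om_P/T}\,,\qquad
n_L=\left(\frac{M_LT}{2\pi}\right)^{3/2}e^{-\om_P/T}\,.
\end{equation}
The poles of Eq.\,(\ref{a3}) lie in the exponentially small tail of the thermal
distributions and play no role in what follows.

If $T\ll v_F^2\om_P$, coalescence takes place at $\bk_1=\bk_2=0$. There
$\mathbf J=0$ by parity, $\Om=2\om_P$ and $R_j=-2\om_P^2u_j$. The integrals in
Eq.\,(\ref{tloop}) reduce to those in Eq.\,(\ref{wp}), with the result
\begin{equation}\label{thr}
t^{il}_{\rm loop}=\om_P^2H^{il}-\tfrac15v_F^2\om_P^2\,(H^{il}+d\,\delta^{il})\,.
\end{equation}
At $\beta=0$ only the traceless part of $t$ radiates. The loops therefore change
the vacuum vertex $\om_P^2H$ into $(2-v_F^2/5)\,\om_P^2H$. The traceless part of
$H$ has square $2+\frac23d^2$, whose average is $20/9$. Thus
\begin{equation}\label{Qcoal}
\Q_{TT}+\Q_{TL}+\Q_{LL}=\frac{10\pi}9\,C_n\left(2-\frac{v_F^2}5\right)^{\!2}
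(2\om_P)^{n-2}\,\om_P^3\,(n_T+n_L)^2\,.
\end{equation}
The three terms of the last square are the three channels. Each is larger than
its vacuum-vertex value by a factor between $81/25$ and $4$.

The decay needs only one thermal plasmon. A transverse plasmon of momentum
$k\sim(\om_PT)^{1/2}$ emits a graviton of energy
\begin{equation}\label{soft}
\om\simeq\frac{k^2}{2M_T}-\frac{k^2}{2M_L}=\eta\,\frac{k^2}{2M_T}\,,\qquad
\eta=\frac{5-2v_F^2}{5+v_F^2}\,.
\end{equation}
This is positive for every $k$, so the decay has no threshold beyond $\om_P$.
The scales are ordered as $q<\om\sim T\ll k\ll\om_P$. Individual terms of
Eq.\,(\ref{N}) are enhanced by $\om_P/\om$, and we must first make them cancel.

Put $\phi=O/\Om$, $\pa_j=\ba_j\Dot\pa_{\bp}$, $\pa_q=\bq\Dot\pa_{\bp}$ and
$\om_j/\Om_j=1+\chi_j$. We use $\Om_1+\Om_2=\Om$, and the fact that
$\int_pe^2Wu_2\pa_1\phi=\int_pe^2f\,\pa_1\pa_2\phi$ is symmetric in 1 and 2.
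Eq.\,(\ref{N}) then becomes, exactly,
\begin{align}
N[O]={}&\int_pe^2W\left[(\Om-\tfrac12\om)(u_2\pa_1+u_1\pa_2)+u_1u_2\pa_q\right]\phi
\nonumber\\
&+\int_pe^2W\left[\Om(\chi_2u_2\pa_1+\chi_1u_1\pa_2)
+u_1u_2(\chi_2\bk_1+\chi_1\bk_2)\Dot\pa_{\bp}\right]\phi\,.\label{Nsplit}
\end{align}
Now $\chi_j=\bk_j\Dot\bv/\Om_j$ is of order $k/\om_P$, and
\[
\chi_2\bk_1+\chi_1\bk_2=\chi_1\bq
+\frac{\om_1\,\bq\Dot\bv-\om\,\bk_1\Dot\bv}{\Om_1\Om_2}\,\bk_1
\]
is of order $\om k/\om_P$. The second line of Eq.\,(\ref{Nsplit}) is therefore
smaller than the first by $k/\om_P$, and we drop it. We integrate the first line
by parts, using $u_j=\pa_jE$, $\bq\Dot\bv=\pa_qE$ and
$\pa_1\pa_2f=f''u_1u_2+f'\pa_1\pa_2E$. The coefficient of $e^2\phi$ is
\begin{multline*}
\pa_1\left[(\Om-\tfrac12\om)\pa_2f\right]+\pa_2\left[(\Om-\tfrac12\om)\pa_1f\right]
+\pa_q(f'u_1u_2)\\
=\Om\,\pa_1\pa_2f+W\,(\bq\Dot\bv)\,\pa_1\pa_2E\,.
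\end{multline*}
Since $\pa_1\pa_2E=(d-u_1u_2)/E$, it follows that
\begin{equation}\label{Fsoft}
F_{12}\simeq e^2\pa_1\pa_2f+e^2W\,\frac{d-u_1u_2}E\,\frac{\bq\Dot\bv}\Om
-eW\,\frac{\om\,\ba_3\Dot\bv}\Om\,.
\end{equation}
The first two terms are the quiver motion and the ponderomotive response known
from oscillation-center theory \cite{ck}.

The two plasmons have nearly the same momentum, so that
$|d|=|\ba_1\Dot\bq|/k\ll1$. We first put $d=0$, which makes $H$ traceless. Let
$\mu=\hat n_z$, $x=v_F\beta$ and $g=\om/\Om=1/(1-x\mu)$. The last two terms of
Eq.\,(\ref{Fsoft}) can be written as
\begin{equation}\label{Psi}
-\frac{e^2v_F^2W}{2E_F}\,(\Psi-\bn H\bn)\,,\qquad
\Psi=g\,(\bn H\bn+\mathbf c\Dot\bn)\,,\qquad\mathbf c=\frac{2E_F}{ev_F}\,\ba_3\,.
\end{equation}
The stress of the first term of Eq.\,(\ref{Fsoft}) is given by Eq.\,(\ref{thr}),
because Eq.\,(\ref{Fsoft}) is exact at zero momenta. The term $\bn H\bn$ in
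Eq.\,(\ref{Psi}) adds $\frac15v_F^2\om_P^2H$. Their sum is $\om_P^2H$, which cancels
$t_{\rm M}=-\om_P^2H$. What remains is
\begin{equation}\label{tPsi}
t^{il}=-\tfrac32\,v_F^2\om_P^2\,\langle\hat n^i\hat n^l\Psi\rangle\,,\qquad
\langle\bn\Psi\rangle=0\,.
\end{equation}
The second equation fixes $\mathbf c$. It is Eq.\,(\ref{a3}) for $\om\ll\om_P$,
which states that the total current vanishes.

Eq.\,(\ref{tPsi}) separates by helicity. Define
\begin{equation}
\lambda=\langle g\rangle=\frac{{\rm artanh}\,x}x\,,\qquad
\nu=\langle(1-\mu^2)g\rangle=\lambda-\frac{\lambda-1}{x^2}\,.
\end{equation}
All other averages follow from $x\mu g=g-1$. For helicity two, $\mathbf c$ does not
contribute, and
$\langle\hat n_x\hat n_y\Psi\rangle=\frac14H_{xy}\langle(1-\mu^2)^2g\rangle$. For
helicity one, the relevant part of $\Psi$ is $g\,\hat n_x(2H_{xz}\mu+c_x)$. The
constraint gives $c_x=-2H_{xz}(\nu-\frac23)/(x\nu)$, and then
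$\langle\hat n_x\hat n_z\Psi\rangle=\frac23H_{xz}(\nu-\frac23)/(x^2\nu)$. For
helicity zero, the relevant part is $g\,(H_{zz}P_2(\mu)+c_z\mu)$, with $P_2$ the
Legendre polynomial, and the constraint gives
$c_z=-xH_{zz}(\lambda-\frac32\nu)/(\lambda-1)$. Averaging $(1-x\mu)\Psi$ and
$\mu(1-x\mu)\Psi$ shows that $\langle\Psi\rangle=0$ and
$\langle\mu^2\Psi\rangle=-c_z/3x$. Thus $t$ is traceless, and its component of
helicity $h$ is
\begin{equation}\label{th}
t_h=-\tfrac15\,v_F^2\om_P^2\,A_{|h|}(x)\,H_h\,,
\end{equation}
where
\begin{equation}\label{A}
A_2=\frac{15}8\left(\nu-\frac{\nu-\frac23}{x^2}\right),\qquad
A_1=\frac{5(\nu-\frac23)}{x^2\nu}\,,\qquad
A_0=\frac{5(2\lambda-3\nu)}{4(\lambda-1)}\,.
\end{equation}
All three functions equal 1 at $x=0$, as rotational invariance requires. At $x=1$
they are $5/4$, $5/3$ and $5/2$. The induced field enters $A_1$ and $A_0$ at
leading order.

The amplitude (\ref{th}) vanishes as $v_F\to0$, so for small $v_F$ we need the
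next order in $k/\om_P$. By Eq.\,(\ref{mixed}) this is $\om_P^2d\,\delta^{il}$.
The other terms we have dropped are of order $\om_Pv_F^2k$ or $\om_PT$, since the
corrections to Eq.\,(\ref{cold}) carry a factor $v_F^2$. Relative to the sum of
the two terms retained, they are of order $(T/\om_P)^{1/2}$ for every $v_F$.

It remains to average over the orientation of $\ba_1$ and $\hat\bk$. Since
${\rm tr}H^2=2$, each of the five normalized components of $H$ has mean square
$2/5$. The interference between the two retained terms is proportional to
$H_{zz}d$, which is odd in $\hat\bk$ and averages to zero. The second term matters
only for small $v_F$, where
$\overline{d^2}=q^2/3k^2=\beta^2\om/6\om_P$. Eq.\,(\ref{Sigma}) then gives
\begin{equation}
\overline\Sigma=\frac2{125}\,v_F^4\om_P^4
\left[2A_2^2+2\sigma A_1^2+\tfrac19(1+2\sigma)^2A_0^2\right]
+\frac19\,\beta^6\om\,\om_P^3\,.
\end{equation}
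With $d^3k_2=\om^3d^3\beta$, Eq.\,(\ref{Q}) is $C_nn_T/4\pi\om_P^2$ times the
thermal average of
$\om^{n+2}\int_0^1d\beta\,\beta^2\sigma^{n/2-1}\overline\Sigma$. By
Eq.\,(\ref{soft}), the thermal average of $\om^j$ is
$(\eta T)^j\,\Gamma(j+\frac32)/\Gamma(\frac32)$. The decay rate is therefore
\begin{multline}\label{Qdec}
\Q_{T\to L}=\frac{C_n\,n_T\,\om_P^2\,T^{n+2}}{\pi\,\Gamma(\frac32)}
\bigg[\frac{v_F^4\,\eta^{n+2}}{250}\,\Gamma(n+\tfrac72)\,I_n(v_F)\\
+\frac T{72\,\om_P}\,\Gamma(n+\tfrac92)\,B(\tfrac92,\tfrac n2)\bigg]\,,
\end{multline}
up to a relative error of order $(T/\om_P)^{1/2}$, where
\begin{equation}\label{In}
I_n(v_F)=\int_0^1d\beta\,\beta^2\sigma^{n/2-1}
\left[2A_2^2+2\sigma A_1^2+\tfrac19(1+2\sigma)^2A_0^2\right]_{x=v_F\beta}.
\end{equation}
As a check, the second term also follows from Eq.\,(\ref{Qpm}). There
$r_-^2\simeq2\om_P/\om$ is large, and the angular average of $\hat\Sigma$ tends to
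$r^2\beta^6/9$.

Each $A_h$ is at least 1. The Taylor coefficients of $A_2$ are positive. The
function $A_1$ is five times the mean of $\mu^2$ with weight
$(1-\mu^2)/(1-x^2\mu^2)$, and this mean grows with $x$. Finally, $A_0$ is the ratio
of two positive series in $x^2$ whose $j$th coefficients, $j\geq1$, have the
ratio $5j/(2j+3)\geq1$. Hence $I_n(v_F)\geq I_n(0)$, and the latter is listed in
Table \ref{tab}.

Eq.\,(\ref{Qdec}) contains one factor of $e^{-\om_P/T}$ and Eq.\,(\ref{Qcoal})
contains two, so the decay dominates the two-plasmon loss in the dense limit. The
tables of Ref.\,\cite{drt} instead list the decay as negligible there, and their
total follows the coalescence rate. This difference in the exponent is kinematic
and does not depend on the vertex: the decay occupies a narrow region of phase
space around equal plasmon momenta. As an example, take $n=2$, $M_S=1$\,TeV,
$T=0.1$\,MeV and $\rho=10^{12}$\,g/cm$^3$, with $n_e=\rho/m_p$ as in
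Ref.\,\cite{drt}. Then $\om_P=2.86$\,MeV and $v_F\simeq1$. The first term of
Eq.\,(\ref{Qdec}), with $I_2$ replaced by its lower bound, is
$4\times10^4$\,erg/cm$^3$s, while the tabulated total is $10^{-1.7}$. At
$\rho=10^{14}$\,g/cm$^3$ the two numbers are about $10^{-38}$ and $10^{-90}$.

\section{Summary}

Eqs.\,(\ref{t})--(\ref{J}) give the conserved two-plasmon amplitude for
Kaluza-Klein graviton emission at arbitrary temperature and density, to the same
accuracy as the standard plasmon dispersion relations. They include the loop
diagrams left open in Ref.\,\cite{drt}, together with an induced-field term that
conservation does not reveal. In a dense plasma the matter terms raise the
coalescence rates by a factor between $3.24$ and $4$. The two-plasmon loss there
is nevertheless governed by the decay, Eq.\,(\ref{Qdec}), whose exponent is half
that of the earlier tables. In a nonrelativistic plasma, $\om_P\ll T$ is not
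sufficient for the zero-density approximation. When $v_*T\ll\om_P$ as well, the
mixed channels exceed the vacuum rate by the factors in Table \ref{tab}.

Like Ref.\,\cite{drt}, we have neglected collisions. This is most restrictive for
Eq.\,(\ref{Qdec}), which needs the electron collision rate to be small compared
with the graviton energy, and smaller still when $v_F\ll1$ because of the
cancellation in the amplitude. Red giant and supernova cores have $\om_P$
comparable to $T$ and fast electrons. The general amplitude applies to them but
our limiting formulas do not, and we have not carried out the numerical
integration of Eq.\,(\ref{Q}) that they require. We also claim no new bound on
$M_S$. Bremsstrahlung and one-plasmon conversion \cite{betal,hss} are separate
sources, and in the dense limit the latter has the same Boltzmann factor as
Eq.\,(\ref{Qdec}) at lower order in $\alpha$.

\section*{Tables}

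\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
$n$&$(\Q_++\Q_-)/\Q_0$&$K_n$&$I_n(0)$\\ \hline
2&5.07&$718/315$&$67/63$\\ \hline
3&3.74&$535\pi/1152$&$125\pi/576$\\ \hline
4&3.00&$2972/2835$&$278/567$\\ \hline
\end{tabular}
\caption{\footnotesize Constants for $n$ extra dimensions. The second column is the
ratio of Eq.\,(\ref{Qmixed}) to Eq.\,(\ref{Q0}). The last two are the integrals in
Eqs.\,(\ref{QLL}) and (\ref{In}).\label{tab}}
\end{table}

\end{document}
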